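\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}
\title{Optimal finite range decompositions \\ without finite propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauerschmidt used the finite propagation speed of the wave equation to write Green forms as integrals of positive forms of finite range. We replace this hypothesis by a condition on the heat semigroup with an arbitrary space-time exponent, and show that for local forms the new condition is also necessary. It yields smooth white noise decompositions with the correct scaling on fractals, for higher order operators with measurable coefficients, and for all fractional powers. For transient Markovian forms with bounded jumps no such condition is needed: we construct a decomposition whose partial sums lie pointwise between the Green's functions of two balls of comparable radii. On every transient graph it is optimal at each vertex and each scale, up to a universal factor in the range. We also characterize the positive forms that have a finite range decomposition.
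\end{abstract}

\section{Introduction and main results}

\subsection{The Newtonian potential}

We begin with an example. Let $\Phi(x)=1/(4\pi|x|)$ on $\R^3$, and let $K_r$ denote averaging over spheres of radius $r$. By Newton's theorem,
\begin{equation}\label{eq:newton}
K_r\Phi=\min\{\Phi,\,1/(4\pi r)\}.
\end{equation}
The Fourier multiplier of $K_r$ is $\sin(r|\xi|)/(r|\xi|)$, which lies in $[-1,1]$. Both terms of
\[
\Phi=(\Phi-K_r^2\Phi)+K_r^2\Phi
\]
are therefore positive definite. The first vanishes for $|x|>2r$, and the second is at most $1/(4\pi r)$. Splitting the second term again with $r$ doubled, and so on, decomposes $\Phi$ into positive definite functions of compact support.

One way to generalize this is to recognize $rK_r$ as a solution operator of the wave equation. Wave operators are the basis of Bauerschmidt's method \cite{B13}. They tie the distance $r$ to the diffusion time $r^2$, which is the wrong relation when diffusion is slow. Our first result frees the method from this constraint.

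Another way is to read \eqref{eq:newton} as saying that $K_r\Phi$ is the least superharmonic function that agrees with $\Phi$ outside a ball. We will see that a symmetric version of this property forces $K_r$ to be a contraction, with no help from Fourier analysis or from the geometry of the space. This leads to our second main result.

\subsection{Finite range decompositions of quadratic forms}

Let $X$ be a locally compact separable metric space, $\mu$ a Radon measure of full support, and $d$ a continuous pseudometric on $X$. Functions are real, and $(f,g)=\int fg\,d\mu$. We write $B(A,r)=\{x: d(x,A)\le r\}$. A function is \emph{carried} by a set if it vanishes almost everywhere outside it. A bilinear form $S$ \emph{has range $r$} if $S(f,g)=0$ whenever $f$ and $g$ are carried by sets at distance greater than $r$. An operator $Z$ has range $r$ if the form $(Zf,g)$ does, and a matrix of operators has range $r$ if all its entries do. Ranges add under composition and are preserved by adjoints and weak limits. Inequalities between forms or self-adjoint operators are meant in the sense of quadratic forms.

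A \emph{finite range decomposition} of a positive form $S$ is a representation
\begin{equation}\label{eq:frd}
S=\int_0^\infty S_t\,\frac{dt}{t},\qquad S_t\ge0,\qquad S_t\text{ has range }t.
\end{equation}
Any sequence of positive finite range forms that increases to $S$ gives such a representation, by taking differences. The Gaussian field with covariance $S$ is then a sum of independent finitely dependent fields.

Brydges, Guadagni and Mitter \cite{BGM} asked which forms can be decomposed, and the question is restated as open in \cite{B13}. If no estimates are required, it has a short answer. Let $S$ be defined on a vector space $\cD$ of functions carried by bounded sets, and put
\begin{equation}\label{eq:SU}
S^U(f,f)=\inf\{S(f+h,f+h): h\in\cD\text{ is carried by }X\setminus U\}.
\end{equation}
This is the conditional covariance of the field given its values outside $U$.

\begin{proposition}\label{prop:exist}
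(i) Let $0\le S'\le S$, where $S'$ has range $r$. If $f$ is carried by $A$ and $d(A,X\setminus U)>r$, then $S'(f,f)\le S^U(f,f)$.

(ii) Fix $o\in X$. The form $S$ has a finite range decomposition if and only if $S^{B(o,n)}(f,f)\to S(f,f)$ as $n\to\infty$, for all $f\in\cD$.
\end{proposition}

\begin{proof}
For $h$ as in \eqref{eq:SU} we have $S'(f,h)=0$, so $S'(f,f)\le S'(f+h,f+h)\le S(f+h,f+h)$. This proves (i), and (i) applied to the partial integrals of \eqref{eq:frd} gives necessity in (ii). Conversely, $S^U$ is a positive form that increases with $U$. It has range $\diam U$, because of two sets at a greater distance one misses $U$.
\end{proof}

Thus the decomposable Gaussian fields are those with trivial tail $\sigma$-field. For the free field, the decomposition along growing domains used in this proof is the one given by Hadamard's formula; see \cite{HMP}. It has no useful uniformity in space. The substantial problem is to decompose with good bounds, and part (i) says how good they can be.

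Such bounds were obtained for the lattice Laplacian in \cite{BGM} by averaging Poisson kernels. This construction was extended by Brydges and Talarczyk \cite{BT} and by Adams, Koteck\'y and M\"uller \cite{AKM}, with estimates for constant coefficients, and by Runa \cite{Runa} to second order systems with slowly varying coefficients. The wave equation method of \cite{B13} treats general coefficients and graphs. Buchholz \cite{Buc} improved its regularity in the coefficients, and Mitter \cite{Mit} decomposed resolvents of fractional powers of the lattice Laplacian. Schweiger \cite{Sch} refined \cite{B13} to a \emph{white noise decomposition}, in which each piece is a sum of squares of finite range operators, as required in Muirhead's work on percolation \cite{Mui}. The closest results to ours are those of \cite{B13,Sch}, and both rest on finite propagation speed.

\subsection{Green forms}

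Let $E$ be a densely defined closed positive form on $L^2(X)$, with generator $L$ and semigroup $P_\tau=e^{-\tau L}$. Its Green form is $\Phi(f,f)=\|L^{-1/2}f\|^2$. As in \cite{B13}, we say that \eqref{eq:H} holds if $P_\tau$ has a continuous kernel $p_\tau$ and, for some $\alpha>0$ and some bounded function $\omega$,
\begin{equation}\label{eq:H}\tag{$H_{\alpha,\omega}$}
p_\tau(x,x)\le\omega(x)\tau^{-\alpha/2}\quad\text{for all }x\in X,\ \tau>0.
\end{equation}
The main theorem of \cite{B13} assumes that $\cos(tL^{\gamma/2})$ has range $\theta(t)$, or else that $L$ is bounded and $L^n$ has range $\theta(n)$, in which case $\gamma=1$. It provides pieces $\Phi_t$ of range $\theta(t)$ and norm $O(t^{2/\gamma})$. Under \eqref{eq:H} they have continuous kernels bounded by
\begin{equation}\label{eq:old}
C\sqrt{\omega(x)\omega(y)}\;t^{-(\alpha-2)/\gamma}.
\end{equation}

We also distinguish two cases. In the \emph{continuous case} we set $\tau_0=0$. In the \emph{discrete case} we assume that $L$ is bounded and set $\tau_0=1$. We call $E$ \emph{local} if it has some finite range $\ell$, with $\ell=0$ in the continuous case, and if for each open set $U$ the elements of $D(E)$ carried by $U$ are dense in $L^2(U)$.

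\subsection{Main results}

For a bounded operator $A$, let
\[
\rho_r(A)=\inf\{\|A-Z\|: Z\text{ has range }r\}.
\]
We call $A$ \emph{almost local on scale $a$} if $\|A\|\le C_0$ and $\rho_r(A)\le C_N(a/r)^N$ for all $r>0$ and $N\ge1$. When this is said of a family of operators, the constants are the same for all its members. Our replacement for finite propagation speed is the following condition, for some $\beta>0$:
\begin{equation}\label{eq:AL}\tag{$A_\beta$}
P_\tau\text{ is almost local on scale }\tau^{1/\beta},\quad\text{for all }\tau>0\text{ with }\tau\ge\tau_0.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:AL}, and let $p>0$. There are rows of operators $Q_t=(Q_{t,1},Q_{t,2},\dots)$ on $L^2(X)$, of range $t/2$, such that $\Phi_t=Q_tQ_t^*$ satisfies
\begin{equation}\label{eq:smooth}
L^{-p}=\int_0^\infty\Phi_t\,\frac{dt}{t},\qquad 0\le\Phi_t\le C_N\,t^{\beta p}(1+t^\beta L)^{-N}\quad\text{for all }N.
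\end{equation}
The identity holds as forms on $D(L^{-p/2})$. If also \eqref{eq:H} holds, then \eqref{eq:smooth} implies that the $\Phi_t$ have continuous kernels with
\begin{equation}\label{eq:kernel}
|\phi_t(x,y)|\le C\sqrt{\omega(x)\omega(y)}\;t^{-\beta(\alpha/2-p)}.
\end{equation}
\end{theorem}

For local forms the hypothesis cannot be weakened.

\begin{theorem}\label{thm:converse}
Let $E$ be local and $L$ injective. The following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{eq:AL} holds.
\item[(b)] $\Phi$ has a decomposition \eqref{eq:frd} into operators $\Phi_t\le Ct^\beta(1+t^\beta L)^{-4}$.
\item[(c)] There are $c,C>0$ such that, for every $\tau>0$ with $\tau\ge\tau_0$, some self-adjoint $Z$ of range $C\tau^{1/\beta}$ satisfies $c(1+\tau L)^{-1}\le Z\le(1+\tau L)^{-1}$.
\end{itemize}
In particular, these properties pass from $E$ to every local form $E'$ with the same domain and $cE\le E'\le CE$.
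\end{theorem}

On an inhomogeneous space there may be no exponent $\beta$, and the natural benchmark is Proposition~\ref{prop:exist}(i). For Markovian forms this benchmark can always be met. Let $E$ be a regular transient Dirichlet form and $H$ its extended Dirichlet space \cite{FOT}. Let $\cD$ be the space of bounded measurable functions of compact support, and $\cD_+$ its non-negative elements. We assume that $\Phi$ is finite on $\cD$, that is, $H$ embeds continuously in $L^1_{\rm loc}$, and that $E$ has range $\ell<\infty$ on $H$. This covers diffusions with locally integrable Green's function ($\ell=0$) and every connected, locally finite, transient weighted graph ($\ell=1$). On a graph we write $g$ for the Green's function. The kernel of $\Phi^U$ is then the Green's function $g_U$ of the walk killed on leaving $U$.

\begin{theorem}\label{thm:markov}
Let $E$ be as in the last paragraph. Let $(r_j)$, indexed by $\N$ or $\Z$, be positive numbers increasing to infinity such that
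\[
t_j=2\sum_{i\le j}(r_i+\ell)<\infty .
\]
There are positive forms $S_j$ on $\cD$, of range $t_j$, that increase to $\Phi$ and have the following properties. If $f,h\in\cD_+$, $f$ is carried by $A$, and $\diam U\le r_j$, then $S_j(f,h)\le S_{j+1}(f,h)$ and
\begin{equation}\label{eq:sandwich}
\Phi^U(f,h)\le S_j(f,h)\le\Phi^{B(A,t_j)}(f,h).
\end{equation}
On a graph, the kernel $s_j$ of $S_j$ also satisfies
\begin{equation}\label{eq:sup}
0\le g(x,y)-s_j(x,y)\le\sup\{g(x',y'): d(x',y')>r_j\}.
\end{equation}
The $S_j$ are invariant under all symmetries of $(X,\mu,d,E)$.
\end{theorem}

No heat kernel bound, volume bound or ellipticity is assumed. The pieces $S_{j+1}-S_j$ are pointwise non-negative as well as positive definite, a property that the spectral constructions do not provide; see the discussion in \cite{Sch}.

\subsection{Examples}

\begin{example}[Finite propagation speed]\label{ex:wave}
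If $\cos(sL^{1/2})$ has range $C|s|$, then truncating the integral
\[
P_\tau=(4\pi\tau)^{-1/2}\int_\R e^{-s^2/4\tau}\cos(sL^{1/2})\,ds
\]
gives $(A_2)$. If $L$ is bounded and of finite range, we use instead a version of Carne's formula \cite{Car},
\[
P_\tau=\mathbb{E}\,T_{|W|}(1-2L/\|L\|).
\]
Here $T_n$ are the Chebyshev polynomials and $W$ is the continuous time simple random walk on $\Z$ at time $\tau\|L\|/2$. Since $\|T_n(1-2L/\|L\|)\|\le1$ and $\mathbb{E}|W|^N\le C_N\tau^{N/2}$ for $\tau\ge1$, truncation again gives $(A_2)$.

Applying Theorem~\ref{thm:main} to $L^\gamma$ with $p=1/\gamma$ gives \eqref{eq:smooth} for $L^{-1}$ with $\beta=2/\gamma$, and hence \eqref{eq:old}. So we recover the main theorem of \cite{B13} for linear $\theta$, the case of all the examples worked out there.
\end{example}

\begin{example}[Discrete fractional fields]
In the discrete case, the white noise decomposition of \cite{Sch} requires $p\in\N$ and an additional factorization hypothesis. Theorem~\ref{thm:main} requires neither. For $L=-\Delta$ on $\Z^d$, its proof can be carried out using only polynomials in $L$ as approximants. Each $Q_t$ then consists of finitely many convolutions with even functions, and for $0<p<d/2$ the variance left beyond range $t$ is $O(t^{2p-d})$. Cycling through the entries of $Q_t$ as in \cite{Sch} places the field with covariance $(-\Delta)^{-p}$ in Muirhead's class $\mathcal{F}_{d-2p}$. For non-integer $p$ this was left open in \cite{Sch}.
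\end{example}

\begin{example}[Fractals]
Suppose that $P_\tau$ is the semigroup of a symmetric Markov process with
\[
\mathbb{E}_x\,d(x,X_\tau)^N\le C_N\tau^{N/\beta}\quad\text{for all }x,\ N\text{ and }\tau\ge\tau_0.
\]
Removing the part of the kernel with $d(x,y)>r$ and using the Schur test gives \eqref{eq:AL}. This applies to Sierpinski gaskets and carpets and to their graphs, with $\beta>2$ the walk dimension \cite{Bar,BB}. If $a$ is the volume growth exponent, then $\alpha=2a/\beta$. On the transient graphs, $g(x,y)\asymp d(x,y)^{-\nu}$ for $x\ne y$, with $\nu=a-\beta$. At range $t$, the bound \eqref{eq:old} is $t^{-2\nu/\beta}$, whereas \eqref{eq:kernel} is $t^{-\nu}$. The exponent $\nu$ is optimal, since the remainder beyond range $t$ is positive definite and equals $g$ at distances greater than $t$.
\end{example}

\begin{example}[Higher order operators with rough coefficients]
On $\R^d$ or $\Z^d$, let $E$ be any local form, scalar or vector-valued, that is comparable to $(u,(-\Delta)^mu)$. An example is $\int\nabla^mu\cdot a(x)\nabla^mu\,dx$ with $a$ symmetric, bounded, measurable and uniformly positive. Theorem~\ref{thm:main} for $-\Delta$ with $p=m$ shows that $(-\Delta)^m$ has property (b) of Theorem~\ref{thm:converse} with $\beta=2m$. Hence $E$ satisfies $(A_{2m})$ and has a decomposition \eqref{eq:smooth}. Whenever \eqref{eq:H} holds with $\alpha=d/m$, as it does for $d<2m$ by the Gagliardo--Nirenberg inequality, we obtain $|\phi_t|\le Ct^{2m-d}$.
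\end{example}

\begin{example}[Arbitrary graphs]
On a transient graph, let $\sigma_r(x)=g(x,x)-g_{B(x,r)}(x,x)$. By Proposition~\ref{prop:exist}(i), \emph{every} decomposition leaves a variance of at least $\sigma_t(x)$ at $x$ beyond range $t$. In Theorem~\ref{thm:markov}, take $r_j=2^{j-1}$ for $j\ge1$, so that $t_j\le8r_j$. For $t\ge4$, the last $j$ with $t_j\le t$ has $r_j>t/16$. Therefore
\begin{equation}\label{eq:graph}
g_{B(x,t/32)}(x,y)\le s_j(x,y)\le g_{B(x,t)}(x,y),
\end{equation}
and in particular $g(x,x)-s_j(x,x)\le\sigma_{t/32}(x)$. So at every vertex this one decomposition leaves no more variance beyond range $32t$ than any other leaves beyond range $t$. If $g(x,y)\le Cd(x,y)^{-\nu}$, as in the setting of \cite{DPR}, then \eqref{eq:sup} gives $0\le s_{j+1}-s_j\le C't_j^{-\nu}$ with no further assumption.
\end{example}

\subsection{Remarks}

\begin{remark}
Section~\ref{sec:sharp} shows that Theorem~\ref{thm:markov} fails without the Markov property and fails without the bound on the jumps. It also shows that the factor $2$ between $t_1$ and $r_1$ in \eqref{eq:sup} cannot be lowered for invariant decompositions. We do not know the best constant in place of $32$ in \eqref{eq:graph}.
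\end{remark}

\begin{remark}
Our decompositions are piecewise constant in $t$, and the number of entries of $Q_t$ is not bounded as it is in \cite{Sch}. We do not study the dependence on parameters treated in \cite{AKM,B13,Buc}. Theorem~\ref{thm:markov} makes no claim about continuity of kernels in the continuum, and it reaches recurrent forms only after a mass is added.
\end{remark}

\begin{remark}
The infinite product in the proof of Lemma~\ref{lem:factor} adapts the construction of smooth bump functions on fractals by Rogers, Strichartz and Teplyaev \cite{RST}. In Theorem~\ref{thm:markov}, the telescoping of products of contractions is that of \cite{BGM,BT,AKM}; what is new is the choice of the contractions. The proof that they are contractions uses Lax's argument for symmetrizable operators \cite{Lax}. The truncation behind \eqref{eq:sup} is related to the results of Dellacherie, Mart\'inez and San Mart\'in \cite{DMS} on entrywise functions of Green matrices.
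\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:converse}}

\subsection{Factorization}

Let $I=\Z$ in the continuous case and $I=\{0,1,2,\dots\}$ in the discrete case. Constants never depend on the scale. Matrices of operators act on finite or countable direct sums of copies of $L^2(X)$.

The proof of Theorem~\ref{thm:main} separates two difficulties. The first lemma produces smoothing factors of exactly finite range, and collects all errors in an operator that is bounded below. The second writes such an operator as a sum of squares.

\begin{lemma}[Factorization]\label{lem:factor}
Assume \eqref{eq:AL}. For $j\in I$ there are a row $Y_j$ of range $C2^{j/\beta}$ and a self-adjoint matrix $M_j\ge c>0$, almost local on scale $2^{j/\beta}$, such that
\[
L^{-p}=\sum_{j\in I}Y_jM_jY_j^*,\qquad Y_jY_j^*\le C_N2^{jp}(1+2^jL)^{-N}\quad\text{for all }N.
\]
\end{lemma}

\begin{lemma}[Squares]\label{lem:squares}
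Let $M\ge c>0$ be self-adjoint and almost local on scale $a$. Then $M=\sum_{k\ge0}A_k^2$, where $A_k$ is self-adjoint, has range $\Lambda_ka$, and satisfies $A_k^2\le C\delta_k$. The numbers $C$, $\Lambda_k\ge1$ and $\delta_k$ depend only on the constants in the hypothesis, and $\sum_k\delta_k\Lambda_k^N<\infty$ for all $N$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M_j=\sum_kA_{j,k}^2$ by Lemma~\ref{lem:squares}. The row $Y_jA_{j,k}$ has range $(C+\Lambda_k)2^{j/\beta}$. Let $\nu_k$ be the least integer with $2(C+\Lambda_k)\le2^{\nu_k/\beta}$. For $n\in I$, join all $Y_jA_{j,k}$ with $j+\nu_k=n$ into one row $R_n$. It has range $\frac12 2^{n/\beta}$, and $\sum_nR_nR_n^*=L^{-p}$. Since $1+2^n\lambda\le2^{\nu_k}(1+2^{n-\nu_k}\lambda)$,
\[
R_nR_n^*\le C_N2^{np}(1+2^nL)^{-N}\sum_k\delta_k2^{N\nu_k},
\]
and the last sum is finite. Set $Q_t=(\beta/\log2)^{1/2}R_n$ for $2^n\le t^\beta<2^{n+1}$, and $Q_t=0$ for $t<1$ in the discrete case. This gives \eqref{eq:smooth}.

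The kernel bound follows as in \cite{B13}. Fix $N>\alpha/4$ and let $J_t=(1+t^\beta L)^{-1}$. By \eqref{eq:smooth} with exponent $2N$, we have $\Phi_t=t^{\beta p}J_t^NT_tJ_t^N$ with $\|T_t\|\le C$. Moreover $J_t^Nf(x)=(k_x,f)$, where
\[
k_x=\frac1{\Gamma(N)}\int_0^\infty e^{-s}s^{N-1}p_{st^\beta}(x,\cdot)\,ds .
\]
The identity $(p_\tau(x,\cdot),p_\tau(y,\cdot))=p_{2\tau}(x,y)$ and dominated convergence show that $x\mapsto k_x\in L^2$ is continuous, with $\|k_x\|\le C\omega(x)^{1/2}t^{-\alpha\beta/4}$. Thus $\phi_t(x,y)=t^{\beta p}(k_x,T_tk_y)$ is continuous and satisfies \eqref{eq:kernel}.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:factor} and~\ref{lem:squares}}

The seminorm $\rho_r$ is countably subadditive, is unchanged by adjoints, and satisfies
\begin{equation}\label{eq:product}
\rho_{2r}(AA')\le\rho_r(A)\|A'\|+2\|A\|\rho_r(A').
\end{equation}
Hence sums, products and adjoints of almost local operators are almost local. Approximants of a self-adjoint operator can be taken self-adjoint.

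\begin{lemma}\label{lem:calculus}
If $A$ is self-adjoint and almost local on scale $a$, and $\psi\in C^\infty(\R)$, then $\psi(A)$ is almost local on scale $a$. The constants depend on $\psi$ only through bounds on $\psi$ and its derivatives on a fixed interval.
\end{lemma}

\begin{proof}
We may assume that $\psi$ has compact support. For $n\ge1$, choose a self-adjoint $Z$ of range $na$ with $\|A-Z\|\le C_Nn^{-N}$. Fourier inversion and $\|e^{isA}-e^{isZ}\|\le|s|\|A-Z\|$ give $\|\psi(A)-\psi(Z)\|\le C\|A-Z\|$. By Jackson's theorem, a polynomial $q$ of degree $n$ satisfies $\|\psi(Z)-q(Z)\|\le C_Nn^{-N}$. Finally, $q(Z)$ has range $n^2a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
\emph{Step 1: a decomposition into heat operators.}
Choose $0\le\zeta\in C_c^\infty(0,\infty)$ with $\sum_{i\in I}\zeta(2^i\lambda)=1$ on $\spec(L)\setminus\{0\}$. In the discrete case, this is achieved by a dyadic partition of unity with $\zeta$ supported to the right of $\|L\|$. Let
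\[
\chi(\lambda)=\sum_{i\in I}(2^i\lambda)^pe^{-2^{i+1}\lambda}.
\]
Each function $\lambda^k\chi^{(k)}(\lambda)$ is bounded. Fix $c_0>0$ with $c_0\chi\le1$, and put
\[
b_i(x)=c_0+x^{-p}e^{2x}\zeta(x)\bigl(1-c_0\chi(2^{-i}x)\bigr).
\]
Then $\lambda^{-p}=\sum_{i\in I}2^{ip}e^{-2^{i+1}\lambda}b_i(2^i\lambda)$ on $\spec(L)\setminus\{0\}$. With $F_i=P_{2^i-\tau_0}$ and $\Gamma_i=P_{2\tau_0}b_i(2^iL)$, this reads
\begin{equation}\label{eq:heatsum}
L^{-p}=\sum_{i\in I}2^{ip}F_i\Gamma_iF_i .
\end{equation}
We have $\Gamma_i\ge c$. The $b_i$ are constant outside the support of $\zeta$ and have uniformly bounded derivatives, so $b_i(2^iL)$ is a uniformly smooth function of $P_{2^i}$. By Lemma~\ref{lem:calculus}, $\Gamma_i$ is almost local on scale $2^{i/\beta}$. Note also that $F_{i+1}=F_iP_{2^i}$, and that $F_0=1$ in the discrete case.

\emph{Step 2: mixing the scales.}
By \eqref{eq:AL}, there is a positive non-increasing function $\eta$, decaying faster than any power, such that $\rho_r(P_\tau)<\eta(r^\beta/\tau)$ for all $\tau>0$ with $\tau\ge\tau_0$. Let $w_n$, $n\ge0$, be proportional to $\eta(2^{n/2})$, with $\sum_nw_n=1$. Fix $j\in I$, let all indices run over $\{i\in I: i\le j\}$, and define
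\[
c_i=(w_{j-i}2^{ip})^{1/2},\qquad F=(c_iF_i)_i,\qquad\Gamma=\operatorname{diag}(\Gamma_i).
\]
By \eqref{eq:heatsum}, the sum over $j$ of the operators $F\Gamma F^*$ is $L^{-p}$. Since $F_i^2\le C_N(1+2^iL)^{-N}$ and $\sum_nw_n2^{nN}<\infty$,
\begin{equation}\label{eq:FF}
FF^*\le C_N2^{jp}(1+2^jL)^{-N}.
\end{equation}
We will find a row $Y$ of range $C2^{j/\beta}$ and a matrix $D$, almost local on scale $2^{j/\beta}$, such that
\begin{equation}\label{eq:goal}
F=Y(1+D),\qquad\|D\|\le\tfrac12 .
\end{equation}
Then $YY^*\le4FF^*$, and the lemma holds with $Y_j=Y$ and $M_j=(1+D)\Gamma(1+D)^*$.

\emph{Step 3: the finite range factor.}
Let $\Lambda\ge1$ be a constant, fixed below. For $k<j$ and $n=j-k$, choose $Z_k$ of range $r_k=(\Lambda2^{j-n/2})^{1/\beta}$ with
\[
\|Z_k\|\le1,\qquad\|P_{2^k}-Z_k\|\le\varepsilon_n:=2\eta(\Lambda2^{n/2}).
\]
The factor $2$ pays for normalizing the approximant. In the discrete case put $Y^{(i)}=Z_0Z_1\cdots Z_{i-1}$, with $Y^{(0)}=1$. In the continuous case put
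\[
Y^{(i)}=\lim_{k\to-\infty}F_kZ_kZ_{k+1}\cdots Z_{i-1}.
\]
Consecutive terms differ by at most $\varepsilon_{j-k}$. So the limit exists in norm, and $\|F_i-Y^{(i)}\|\to0$ as $i\to-\infty$. As $F_k\to1$ strongly, $Y^{(i)}$ is also the weak limit of $Z_k\cdots Z_{i-1}$. In both cases $Y^{(i)}$ is a contraction of range $\sum_{k<j}r_k\le C(\Lambda2^j)^{1/\beta}$, and $Y^{(i+1)}=Y^{(i)}Z_i$. Iterating the identity
\[
F_{i+1}-Y^{(i+1)}=(F_i-Y^{(i)})P_{2^i}+Y^{(i)}(P_{2^i}-Z_i)
\]
gives
\[
F_i=Y^{(i)}+\sum_{k<i}Y^{(k)}(P_{2^k}-Z_k)P_{2^i-2^{k+1}}.
\]
Thus $F=Y(1+D)$, where $Y=(c_iY^{(i)})_i$ and the non-zero entries of $D$ are
\[
D_{ki}=\frac{c_i}{c_k}(P_{2^k}-Z_k)P_{2^i-2^{k+1}},\qquad k<i\le j.
\]

\emph{Step 4: estimates for $D$.}
Row $k=j-n$ of $D$ has $n$ non-zero entries, and in it $c_i/c_k\le C2^{np/2}\eta(2^{n/2})^{-1/2}$. Hence
\[
\|D\|\le C\sum_{n\ge1}n2^{np/2}\eta(\Lambda2^{n/2})^{1/2},
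\]
and we fix $\Lambda$, independently of $j$, so that this is at most $\frac12$. Next let $r^\beta=x2^j$ with $x\ge\Lambda$. Then $r\ge r_k$, so $\rho_r(P_{2^k}-Z_k)\le\eta(x2^n)$. Also $\rho_r(P_{2^i-2^{k+1}})\le\eta(x)$, since in the discrete case this time is $0$ or at least $1$. By \eqref{eq:product},
\[
\rho_{2r}(D)\le C\sum_{n\ge1}n2^{np/2}\Bigl(\eta(x2^n)^{1/2}+\eta(2^{n/2})^{1/2}\eta(x)\Bigr)\le C_Nx^{-N}.
\]
So $D$ is almost local on scale $2^{j/\beta}$, which completes \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:squares}]
Let $\delta_0=c$ and $\delta_{k+1}=2^{-k-3}\delta_k$, and fix $C_1\ge3$ with $\|M\|\le C_1c$. We choose the $A_k$ inductively so that
\begin{equation}\label{eq:induct}
\delta_k\le M-\sum_{i<k}A_i^2\le C_1\delta_k .
\end{equation}
This holds for $k=0$. Given \eqref{eq:induct}, take a self-adjoint $Z$ of range $\Lambda_k'a$ with $\|M-Z\|\le\delta_{k+1}/2$. By almost locality we can do so with $\Lambda_k'\ge1$ and $\log\Lambda_k'=o(k^2)$. The operator
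\[
V=Z-\sum_{i<k}A_i^2-2\delta_{k+1}
\]
has spectrum in $[\delta_k/2,C_1\delta_k]$. Truncating the Taylor series of $\sqrt x$ at $C_1$ gives a polynomial $q$ of degree at most $C(k+1)$ with $|q(x)^2-x|\le2^{-k-4}$ on $[\frac12,C_1]$. Set $A_k=\delta_k^{1/2}q(V/\delta_k)$. Then $\|V-A_k^2\|\le\delta_{k+1}/2$, and
\[
M-\sum_{i\le k}A_i^2=(M-Z)+(V-A_k^2)+2\delta_{k+1}
\]
lies between $\delta_{k+1}$ and $3\delta_{k+1}$. This advances the induction and shows that $A_k^2\le C_1\delta_k$.

The range of $A_k$ is $\Lambda_ka$, where $\Lambda_k=C(k+1)\max\{\Lambda_k',2\Lambda_{k-1}\}$ and $\Lambda_{-1}=0$. Thus $\log\Lambda_k=o(k^2)$, whereas $\delta_k\le c2^{-k^2/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Theorem~\ref{thm:main} shows that (a) implies (b). Below, $J=(1+\tau L)^{-1}$ and $r=\tau^{1/\beta}$. Note that $\ell\le Cr$ in both cases.

\begin{proof}[Proof that (b) implies (c)]
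The operator $S=\int_0^r\Phi_t\,dt/t$ has range $r$ and satisfies $S\le\Phi$ and
\[
S\le C\int_0^\tau(1+sL)^{-2}\,ds=C\tau J.
\]
It may be too small at low frequencies, so we correct it using $A=1-SL$.

Let $\cC$ be the set of vectors whose spectral measure has compact support in $(0,\infty)$. Since $L$ is injective, $\cC$ is a core for $L$ and $L^{1/2}$. For $u,v\in\cC$ we have $(Au,v)=\int_r^\infty(\Phi_tLu,v)\,dt/t$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:A}
|(Au,v)|\le C\int_r^\infty t^\beta\,\|(1+t^\beta L)^{-2}Lu\|\,\|(1+t^\beta L)^{-2}v\|\,\frac{dt}{t}.
\end{equation}
If $u$ has spectrum in $[1/\tau,\infty)$, the integrand is at most $(r/t)^\beta\|u\|\|v\|$. If $u$ has spectrum in $(0,1/\tau]$, then $\|SLu\|\le C\|u\|$ directly. Hence $\|A\|\le C$. Taking $v=L^{1/2}v'$ in \eqref{eq:A}, the integrand is at most $t^{-\beta/2}\|u\|\|v'\|$, so $\|L^{1/2}A\|\le C\tau^{-1/2}$. Together these bounds give $AA^*\le CJ$.

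Since $A$ is bounded, $S$ maps into $D(L)$ and $A^*=1-LS$. By locality, $A^*$ has range $r+\ell$. For $f\in L^2$ put $h=LSf$. Then
\[
\Phi(h,h)=(h,Sf)\le\Phi(h,h)^{1/2}(f,Sf)^{1/2},
\]
so $(h,Jh)\le\tau^{-1}\Phi(h,h)\le\tau^{-1}(f,Sf)$. As $f=h+A^*f$ and $J\le1$, we conclude that
\[
J\le2(\tau^{-1}S+AA^*)\le CJ .
\]
The operator in the middle has range $2(r+\ell)$, and a constant multiple of it satisfies (c).
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
We use Newton's iteration for the inverse. Let $Z_0=Z$, and define $Z_{k+1}$ by
\[
(f,Z_{k+1}h)=2(f,Z_kh)-(Z_kf,Z_kh)-\tau E(Z_kf,Z_kh).
\]
Writing $Z_k=J^{1/2}V_kJ^{1/2}$, this says that $1-V_{k+1}=(1-V_k)^2$. In particular each $Z_k$ maps into $D(E)$, and $\|J-Z_k\|\le(1-c)^{2^k}$. If $Z_k$ has range $a$, then $Z_{k+1}$ has range $2a+\ell$. So $Z_k$ has range $C2^kr$, and $J$ is almost local on scale $r$. Finally $P_\tau=\psi(J)$, where $\psi(x)=e^{1-1/x}$ for $x>0$ and $\psi(x)=0$ otherwise. Lemma~\ref{lem:calculus} gives (a).
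\end{proof}

Comparable forms have comparable resolvents, so the last assertion of the theorem follows from (c).

\section{Proof of Theorem~\ref{thm:markov}}

\subsection{Potentials}

In this section $\|\cdot\|$ is the norm of the Hilbert space $(H,E)$. We use the following standard facts \cite[Chapters 1--2]{FOT}. Functions of compact support are dense in $H$. If $u\in H$ and $\varepsilon>0$, then $|u|$ and $u\wedge\varepsilon$ lie in $H$ and have norm at most $\|u\|$. The bound for $|u|$ is equivalent to $E(u,u^+)\ge\|u^+\|^2$.

For $f\in\cD$, define $Gf\in H$ by $E(Gf,v)=(f,v)$ for all $v\in H$. Then $\Phi(f,h)=(Gf,h)$, and $G\cD$ is dense in $H$. Let $H_U$ be the subspace of functions carried by $U$, and let $G_Uf$ be the orthogonal projection of $Gf$ onto $H_U$. Since $H_U$ is the orthogonal complement of $\{Gh: h\text{ is carried by }X\setminus U\}$, we have $\Phi^U(f,h)=(G_Uf,h)$.

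The cone of \emph{potentials} is
\[
\cP=\{u\in H: E(u,v)\ge0\text{ for all }v\in H\text{ with }v\ge0\}.
\]
By the bipolar theorem it is the closure of $G\cD_+$. If $u\le v$ are potentials, then $\|u\|^2\le E(u,v)$, so $\|u\|\le\|v\|$. The next lemma is the classical construction of the reduced function.

\begin{lemma}\label{lem:reduite}
Let $\psi:X\to[-\infty,\infty)$ be measurable, and suppose that $\{v\in H: v\ge\psi\}$ is not empty. Its element $z$ of least norm is the least potential above $\psi$. Consequently:
\begin{itemize}
\item[(i)] potentials are non-negative, and the essential infimum of any non-empty family of potentials is a potential;
\item[(ii)] for $f\in\cD_+$, the least potential that is at least $Gf$ outside $U$ is $Gf-G_Uf$;
\item[(iii)] if $u\in\cP$ and $\varepsilon>0$, then $u\wedge\varepsilon\in\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
The set is closed and convex, so $z$ exists and is unique. It is stable under adding non-negative functions, so $z\in\cP$. Let $u\in\cP$ with $u\ge\psi$, and put $e=(z-u)^+$. Then $E(z,e)=E(u,e)+E(z-u,e)\ge\|e\|^2$. Hence $z\wedge u=z-e$ has squared norm at most $\|z\|^2-\|e\|^2$. It lies above $\psi$, so $e=0$.

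For (i), take $\psi=-\infty$, and then take $\psi$ to be the essential infimum. For (ii), take $\psi=Gf$ outside $U$ and $\psi=-\infty$ on $U$. Then $z\le Gf$, so $z\in Gf+H_U$, and $z$ is the element of least norm of this affine space. For (iii), take $\psi=u\wedge\varepsilon$. Then $z\le u$, and $z=z\wedge\varepsilon$ by minimality of the norm.
\end{proof}

We call a linear map $R:\cD\to H$ \emph{$r$-admissible} if
\begin{itemize}
\item $(Rf,h)=(f,Rh)$ for all $f,h\in\cD$;
\item $Rf\in\cP$ and $Rf\le Gf$ for all $f\in\cD_+$;
\item $G-R$ has range $r$.
\end{itemize}
The map $G$ is admissible. By Lemma~\ref{lem:reduite}(ii), so is $G-G_U$ when $\diam U\le r$. On a graph, by (iii), so is the map with kernel $g\wedge\varepsilon$, where $\varepsilon=\sup\{g(x,y): d(x,y)>r\}$, provided this is finite. Note that $R$ is not required to be positive definite.

We say that $u\in H$ is \emph{harmonic beyond $(A,a)$} if $E(u,v)=0$ for all $v\in H$ carried by a set at distance greater than $a$ from $A$. The following lemma provides the analogue of the spherical average in \eqref{eq:newton}.

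\begin{lemma}[Averaging]\label{lem:K}
For each $r>0$ there is a self-adjoint contraction $K$ of $H$, invariant under the symmetries of $(X,\mu,d,E)$, such that:
\begin{itemize}
\item[(a)] $K$ preserves the pointwise order, $K\cP\subset\cP$, and $Ku\le u$ for $u\in\cP$;
\item[(b)] $KGf\le Rf$ for all $f\in\cD_+$ and all $r$-admissible $R$;
\item[(c)] if $u$ is harmonic beyond $(A,a)$, then $u-Ku$ is carried by $B(A,a+r)$, and $Ku$ is harmonic beyond $(A,a+r+\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Let $K_j$ be the operator of Lemma~\ref{lem:K} for $r=r_j$. For $i\le j$, put
\[
T_{i,j}=K_i\cdots K_{j-1}K_j\,K_jK_{j-1}\cdots K_i,\qquad S_{i,j}(f,h)=(Gf-T_{i,j}Gf,h).
\]
Since the $K_j$ are self-adjoint contractions, $0\le T_{i,j+1}\le T_{i,j}\le1$ as operators on $H$. As $S_{i,j}(f,h)=E((1-T_{i,j})Gf,Gh)$, this gives $0\le S_{i,j}\le S_{i,j+1}\le\Phi$ as forms. If $f$ is carried by $A$, then $Gf$ is harmonic beyond $(A,0)$. Applying (c) to each factor in turn shows that $Gf-T_{i,j}Gf$ is carried by $B(A,t_j)$. So $S_{i,j}$ has range $t_j$.

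Now let $f\in\cD_+$. By (a), inserting a further factor anywhere in a product of the $K_j$ can only decrease, pointwise, its value at $Gf$. So $T_{i,j}Gf$ is a potential that decreases as $j$ increases or $i$ decreases. By (b),
\begin{equation}\label{eq:upper}
T_{i,j}Gf\le K_jGf\le Rf\quad\text{for every $r_j$-admissible }R.
\end{equation}
On the other hand, $T_{i,j}Gf=Gf$ outside $V=B(A,t_j)$, so Lemma~\ref{lem:reduite}(ii) gives
\begin{equation}\label{eq:lower}
T_{i,j}Gf\ge Gf-G_Vf .
\end{equation}

If the index set is $\N$, put $S_j=S_{1,j}$. If it is $\Z$, put $S_j=\lim_{i\to-\infty}S_{i,j}$; the limit exists on $\cD_+\times\cD_+$ by monotonicity, and hence on $\cD\times\cD$. All the properties above pass to the limit. Then \eqref{eq:sandwich} follows from \eqref{eq:lower} and from \eqref{eq:upper} with $R=G-G_U$. The kernel $g\wedge\varepsilon$ in \eqref{eq:upper} gives \eqref{eq:sup}.

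Finally, $\Phi-S_j$ is non-negative on $\cD_+\times\cD_+$. With $U=B(o,r_j/2)$, we obtain for all $f\in\cD$
\[
(\Phi-S_j)(f,f)\le(\Phi-S_j)(|f|,|f|)\le\bigl\|G|f|-G_U|f|\bigr\|^2 .
\]
This tends to $0$ because functions of compact support are dense in $H$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:K}}

\emph{Step 1: there is a least admissible map.}
On a graph it is the entrywise infimum of all admissible kernels. In general we use the Riesz--Kantorovich formula. For $f\in\cD_+$, let
\[
R_*f=\operatorname*{ess\,inf}\Bigl\{\sum_{k=1}^nR_kf_k:\ n\ge1,\ f_k\in\cD_+,\ \sum_kf_k=f,\ R_k\text{ is $r$-admissible}\Bigr\}.
\]
By Lemma~\ref{lem:reduite}(i), $R_*f\in\cP$, and $R_*f\le Rf$ for every admissible $R$. The map $R_*$ is positively homogeneous and subadditive. It is also superadditive: if $f+f'=\sum_kh_k$, split each $h_k$ in the proportion $f:f'$. So it extends linearly to $\cD$. If $f\in\cD_+$ is carried by $A$, then every sum in the definition equals $Gf$ outside $B(A,r)$. Hence $G-R_*$ has range $r$.

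To check symmetry, let $h\in\cD_+$. On $\cD_+$ we have $0\le(R_*f,h)\le(f,Gh)$. By the Radon--Nikodym theorem, $(R_*f,h)=(f,R'h)$ for a function $R'h$, which is additive in $h$. Each admissible $R$ is symmetric and dominates $R_*$, so $R'h\le Rh$. By additivity, $R'h$ lies below every sum in the definition of $R_*h$. Thus $(R_*f,h)\le(f,R_*h)$ for $f,h\in\cD_+$, and exchanging $f$ and $h$ gives equality. So $R_*$ is admissible. Being the least admissible map, it is invariant under all symmetries.

\emph{Step 2: definition of $K$.}
We want $KG=R_*$. Given $u\in\cP$, choose $f_n\in\cD_+$ with $Gf_n\to u$. The potentials $R_*f_n$ satisfy $\|R_*f_n\|\le\|Gf_n\|$, and for $h\in\cD$,
\[
E(R_*f_n,Gh)=(R_*f_n,h)=(f_n,R_*h)=E(Gf_n,R_*h)\to E(u,R_*h).
\]
So $R_*f_n$ converges weakly to some $Ku\in\cP$, with $\|Ku\|\le\|u\|$ and
\begin{equation}\label{eq:K}
(Ku,h)=E(u,R_*h)\quad\text{for all }h\in\cD.
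\end{equation}
By \eqref{eq:K}, $K$ is well defined and extends linearly to the dense subspace $\cP-\cP$, and $KG=R_*$. If $v\in\cP$ and $Gh_n\to v$ with $h_n\in\cD_+$, then passing to the limit in $E(Ku,Gh_n)=E(u,R_*h_n)$ gives $E(Ku,v)=E(u,Kv)$. So $K$ is symmetric.

\emph{Step 3: $K$ is a contraction.}
Let $u=u_1-u_2$ with $u_1,u_2\in\cP$, and put $a_n=\|K^nu\|$. Since $K$ maps $\cP$ to itself without increasing norms, $a_n\le\|u_1\|+\|u_2\|$. By symmetry,
\[
a_n^2=E(K^{n-1}u,K^{n+1}u)\le a_{n-1}a_{n+1}.
\]
If $a_1>a_0$, this would force $a_n$ to grow geometrically. Hence $\|Ku\|\le\|u\|$. Thus $K$ extends to a self-adjoint contraction of $H$, and \eqref{eq:K} holds for all $u\in H$.

\emph{Step 4: the remaining properties.}
Let $h\in\cD_+$. If $u\ge0$, then $(Ku,h)\ge0$ by \eqref{eq:K}, because $R_*h\in\cP$. If $u\in\cP$, then
\begin{equation}\label{eq:diff}
(u-Ku,h)=E(u,Gh-R_*h)
\end{equation}
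is non-negative, because $R_*h\le Gh$. This proves (a), and (b) holds because $KG=R_*$.

For (c), note that \eqref{eq:diff} holds for all $u\in H$ and $h\in\cD$. If $h$ is carried by a set at distance greater than $a+r$ from $A$, then $Gh-R_*h$ is carried by a set at distance greater than $a$ from $A$, and \eqref{eq:diff} vanishes. So $u-Ku$ is carried by $B(A,a+r)$. Since $E$ has range $\ell$, both $u$ and $u-Ku$ are harmonic beyond $(A,a+r+\ell)$, and so is $Ku$. \qed

\section{Extensions}

\subsection{Sharpness of Theorem~\ref{thm:markov}}\label{sec:sharp}

\begin{example}[The factor $2$]
On the $(q+1)$-regular tree with $q\ge2$, we have $g(x,y)=g_0q^{-d(x,y)}$. Let $0\le S\le\Phi$ be invariant and of range $n-1$, and put $R=\Phi-S$. Let $A_n$ be the matrix with entries $1$ at distance $n$ and $0$ elsewhere. It commutes with $R$, since both kernels are functions of the distance. The Schur test with $q^{-b/2}$, where $b$ is a Busemann function, gives $\|A_n\|\le(n+1)q^{n/2}$. Therefore
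\[
g_0\le\sum_{y:\,d(x,y)=n}g(x,y)=(A_nR)(x,x)\le(n+1)q^{n/2}R(x,x).
\]
To make the remainder as small as $g_0q^{-r}$, one thus needs a range of $(2-o(1))r$. Theorem~\ref{thm:markov} with $r_1=r$ achieves this with range $2r+2$.
\end{example}

\begin{example}[Unbounded jumps]
On $\Z$, let $J(z)=\varepsilon/(1+z^2)$, with $\varepsilon$ so small that $J*J\le J/2$. The operator $Lu=u-J*u$ generates a transient Dirichlet form, and $J(z)\le g(0,z)\le2J(z)$ for $z\ne0$. With $U=[-r,r]$,
\[
\sigma_r(0)=\sum_{y\in U,\,z\notin U}g_U(0,y)J(y-z)g(z,0)\le\sum_{|z|>r}g(0,z)^2=O(r^{-3}).
\]
But if $0\le S\le\Phi$ has range $t$, then $\Phi-S$ is positive definite and equals $g$ at distances greater than $t$. So the supremum of its diagonal is at least $c(1+t)^{-2}$. No bound of the form $C\sigma_{ct}$ is possible.
\end{example}

\begin{example}[Forms that are not Markovian]
On $\Z^3\times\{1,2\}$, with the graph distance of the first coordinate, consider the form $(u,-\Delta u)+m^{-2}\|v+\Delta u\|_2^2$ in the pair $(u,v)$. It has range $2$. Its field is $(\phi,-\Delta\phi+m\xi)$, where $\phi$ is the free field and $\xi$ is an independent white noise. A site of the second layer is uncorrelated with all sites at distance greater than $1$, so $\sigma_1=0$ there.

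An analogue of \eqref{eq:graph} with any constant would give a form $0\le S\le\Phi$, of range $t$ independent of $m$, such that $\Phi-S$ vanishes on the second layer. The value of $\Phi-S$ at the origin of the first layer would then be at most the conditional variance of $\phi_0$ given the second layer. This equals
\[
(-\Delta)^{-1}(0,0)-(-\Delta+m^2)^{-1}(0,0),
\]
which tends to $0$ with $m$. However, Proposition~\ref{prop:exist}(i), applied to the first layer, bounds that value below by a positive number depending only on $t$.
\end{example}

\subsection{Translation invariant decompositions}

The decomposition in Proposition~\ref{prop:exist}(ii) depends on an origin. On the lattice, the translation invariant version of the question in \cite{BGM} has the following answer.

\begin{proposition}
A non-zero translation invariant covariance on $\Z^d$ is a sum of translation invariant covariances of finite range if and only if its spectral measure has a lower semicontinuous density $h$, with values in $[0,\infty]$, such that $h\ge P$ for some non-negative trigonometric polynomial $P\ne0$.
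\end{proposition}

\begin{proof}
The pieces correspond to non-negative trigonometric polynomials, and a non-zero sum of these has the stated properties. Conversely, put $k=h/P$ where $P>0$, and $k=1$ on the null set where $P=0$. Then $k\ge1$ is lower semicontinuous, so it is the increasing limit of continuous functions $k_n\ge1$. Choose real trigonometric polynomials $q_n$, $n\ge1$, with
\[
k_n-4\cdot4^{-n}\le q_n\le k_n-2\cdot4^{-n}.
\]
They are non-negative and increase to $k$, so $Pq_n$ increases to $h$ almost everywhere. Symmetrizing under $\xi\mapsto-\xi$ and taking differences gives the decomposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} S.~Adams, R.~Koteck\'y and S.~M\"uller. Finite range decomposition for families of gradient Gaussian measures. \emph{J. Funct. Anal.} 264 (2013), 169--206.

\bibitem{Bar} M.~T.~Barlow. Diffusions on fractals. In \emph{Lecture Notes in Math.} 1690, pages 1--121. Springer, 1998.

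\bibitem{BB} M.~T.~Barlow and R.~F.~Bass. Random walks on graphical Sierpinski carpets. In \emph{Random Walks and Discrete Potential Theory}, pages 26--55. Cambridge University Press, 1999.

\bibitem{B13} R.~Bauerschmidt. A simple method for finite range decomposition of quadratic forms and Gaussian fields. \emph{Probab. Theory Related Fields} 157 (2013), 817--845.

\bibitem{BGM} D.~C.~Brydges, G.~Guadagni and P.~K.~Mitter. Finite range decomposition of Gaussian processes. \emph{J. Stat. Phys.} 115 (2004), 415--449.

\bibitem{BT} D.~C.~Brydges and A.~Talarczyk. Finite range decompositions of positive-definite functions. \emph{J. Funct. Anal.} 236 (2006), 682--711.

\bibitem{Buc} S.~Buchholz. Finite range decomposition for Gaussian measures with improved regularity. \emph{J. Funct. Anal.} 275 (2018), 1674--1711.

\bibitem{Car} T.~K.~Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.} 109 (1985), 399--405.

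\bibitem{DMS} C.~Dellacherie, S.~Mart\'inez and J.~San Mart\'in. Hadamard functions of inverse $M$-matrices. \emph{SIAM J. Matrix Anal. Appl.} 31 (2009), 289--315.

\bibitem{DPR} A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez. Cluster volumes for the Gaussian free field on metric graphs. arXiv:2412.06772.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, second edition. De Gruyter, 2011.

\bibitem{HMP} H.~Hedenmalm, P.~Mozolyako and D.~Panov. Discrete Gaussian free field via Hadamard's formula. arXiv:2603.14776.

\bibitem{Lax} P.~D.~Lax. Symmetrizable linear transformations. \emph{Comm. Pure Appl. Math.} 7 (1954), 633--647.

\bibitem{Mit} P.~K.~Mitter. On a finite range decomposition of the resolvent of a fractional power of the Laplacian. arXiv:1512.02877.

\bibitem{Mui} S.~Muirhead. Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition. arXiv:2206.10724.

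\bibitem{RST} L.~G.~Rogers, R.~S.~Strichartz and A.~Teplyaev. Smooth bumps, a Borel theorem and partitions of smooth functions on p.c.f.\ fractals. \emph{Trans. Amer. Math. Soc.} 361 (2009), 1765--1790.

\bibitem{Runa} E.~Runa. Finite range decomposition for a general class of elliptic operators. arXiv:1510.07604.

\bibitem{Sch} F.~Schweiger. Finite range decompositions of Gaussian fields with applications to level-set percolation. arXiv:2212.05756.

\end{thebibliography}
\end{document}
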